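# Border basis schemes can have arbitrarily many connected components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robbiano proved that Gröbner basis schemes are positively graded linear sections of border basis schemes, and hence connected. He asked whether border basis schemes are themselves connected. We show that the answer is no over every field. The number of geometric connected components is unbounded, even for Borel-fixed monomial ideals in a fixed number of variables.

## 1. Introduction

Let $\mathcal O$ be an order ideal in $K[X_1,\dots,X_n]$, that is, a finite set of monomials closed under taking divisors. The border basis scheme $\mathbb B_{\mathcal O}$ is the affine open subscheme of the Hilbert scheme of points parametrizing the ideals whose quotient has basis $\mathcal O$ [KR1, Le]. Its *origin* is the ideal $M_{\mathcal O}$ spanned by the monomials outside $\mathcal O$.

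Robbiano [R1, Theorems 2.8 and 2.9] showed that each Gröbner basis scheme $\mathbb G_{\mathcal O,\sigma}$ is a linear section of $\mathbb B_{\mathcal O}$, and that a positive grading contracts it to the origin. He asked whether $\mathbb B_{\mathcal O}$ is connected [R1, Question 2].

**Previous results.**

* The whole Hilbert scheme is connected (Hartshorne [H]). The chart $\mathbb B_{\mathcal O}$ is connected whenever the Hilbert scheme is irreducible, for example for $n=2$ (Fogarty [F]).
* Kreuzer and Robbiano proved connectedness for MaxDeg order ideals, in which no monomial of $\mathcal O$ has larger degree than a border monomial. See [KR1], [KR2, Remark 7.3] and the 2026 survey [R2]. Lederer [Le] also gave a connectedness criterion.
* Multigraded Hilbert schemes can be disconnected (Santos [S], Cid-Ruiz [CR]). This does not decide the question, because $\mathbb B_{\mathcal O}$ allows deformations that preserve no grading.

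To our knowledge, no disconnected border basis scheme was known.

**Theorem.** *Let $K$ be any field, $n\ge 2662$ and $r\ge1$. There is an order ideal $\mathcal O$ in $n$ variables, with $M_{\mathcal O}$ Borel-fixed, such that $\mathbb B_{\mathcal O}$ is disconnected and has more than $r$ connected components over $\overline K$.*

*More precisely, over $\overline K$ it contains $r$ pairwise disjoint open and closed subsets that avoid the origin. Each contains a homogeneous ideal and consists only of ideals supported at a single point.*

These subsets meet neither the smoothable component nor any $\mathbb G_{\mathcal O,\sigma}$. Thus Robbiano's grading theorem cannot extend to all border basis schemes, even if weight zero is allowed and the degree-zero part is only required to be a domain. The homogeneous border basis scheme of [KR1] is disconnected as well. We have not optimized the number $2662$, and we do not decide the question for $3\le n<2662$.

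**Method.** We construct a family of ideals generated by monomials and binomials. Their deformations can be completely described, which gives an open subset of the Hilbert scheme. We then choose $\mathcal O$ to impose two competing conditions in consecutive degrees. Every degeneration out of the family violates one of them, so the open subset is closed in $\mathbb B_{\mathcal O}$.

The deformation argument adapts Jelisiejew's method of trivial negative tangents [J]. From [J] we also take two ideas: an extra equation can rigidify a power of a linear ideal, and that power then constrains the other generators. We prove the versions we need.

## 2. The ideals

Until the end of §7 we work over the algebraic closure $k$ of the prime field. Fix $N\ge2$, invertible in $k$, such that the primitive $N$-th roots of unity have degree at least $r$ over the prime field.

### 2.1. Variables and lines

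Let $S$ be the polynomial ring whose $n=2662$ variables are the points of two copies of $\mathbb F_{11}^3$, numbered $\epsilon=0,1$. A *line* is an affine line in one copy with direction $(1,i,i^2)$ for some $i\in\mathbb F_{11}$. Two variables are *collinear* if they lie on such a line.

Each line has 11 points, and each point lies on 11 lines. Any three of the directions are independent, so **a point outside a line $P$ is collinear with at most one point of $P$**. For a monomial $\mu$, write $\mu_x$ for its exponent of $x$, and put $\mu(P)=\sum_{x\in P}\mu_x$.

In copy $\epsilon$ choose eight distinct *special* variables
$$z_\epsilon,\ s_\epsilon,\ g_\epsilon,\ g'_\epsilon,\ y_\epsilon,\ y'_\epsilon,\ e_\epsilon,\ e'_\epsilon\ \in\ \mathbb F_{11}\cdot(0,0,1).$$
A line contains at most one special variable. The other variables are *ordinary*. Fix seven ordinary variables $o_1,\dots,o_7$.

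### 2.2. Binomials

We use binomials $Q_\gamma=m_\gamma-\lambda_\gamma m'_\gamma$ ($\gamma\in\Gamma$), where $m_\gamma,m'_\gamma$ are coprime cubic monomials and the $\lambda_\gamma$ are nonzero parameters. There are two kinds.

* For each unordered collinear pair $\{p,p'\}$ in copy $\epsilon$ there is a *link* $pg^2-\lambda_\gamma p'g'^2$, where $g=g_{1-\epsilon}$ and $g'=g'_{1-\epsilon}$. We order the pair so that $p'\ne z_\epsilon$.
* For $i\in\mathbb Z/N$ there are
$$Q^{12}_i=o_1^3-\alpha_io_2^3,\qquad Q^{23}_i=o_2^3-\beta_io_3^3,\qquad Q^{13}_i=o_1^3-\kappa_io_3^3 .$$

Let $\Gamma_0$ consist of the links, $Q^{12}_0$ and $Q^{23}_0$. For $\gamma\in\Gamma_0$ define monomials $u_\gamma,u'_\gamma$ by the following table. The symbol $^\circ$ means setting $z_0=z_1=1$.

| $\gamma$ | $u,\ u'$ | *marks* $(um)^\circ,\ (u'm')^\circ$ | *companions* $(um')^\circ,\ (u'm)^\circ$ |
|---|---|---|---|
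| link, $p\ne z_\epsilon$ | $p',\ p$ | $pp'g^2,\ pp'g'^2$ | $p'^2g'^2,\ p^2g^2$ |
| link, $p=z_\epsilon$ | $p'g,\ g'$ | $p'g^3,\ p'g'^3$ | $p'^2gg'^2,\ g^2g'$ |
| $Q^{12}_0$ | $o_4,\ o_5$ | $o_1^3o_4,\ o_2^3o_5$ | $o_2^3o_4,\ o_1^3o_5$ |
| $Q^{23}_0$ | $o_6,\ o_7$ | $o_2^3o_6,\ o_3^3o_7$ | $o_3^3o_6,\ o_2^3o_7$ |

The marks are pairwise distinct quartic monomials, and **no mark divides a companion**.

### 2.3. Generators

Let $D=2H$ be sufficiently large, and put $a=D+2$. In positive characteristic we require that $(\operatorname{char}k)^3$ divide $D-4$. The letters $C,C_1,C_2$ denote constants independent of $D$.

Most generators come in *clusters*. Call the five pairs $(z_0,z_1)$, $(y_\epsilon,y'_\epsilon)$, $(e_\epsilon,e'_\epsilon)$ *edges*. Each cluster in (G1)–(G4) below lies on an edge $(x,x')$. Number the clusters on each edge by $j=1,2,\dots$. The $j$-th cluster has the *base* $x^{H+20j}x'^{\,b}$, where $b$ is chosen to give its generators the stated degree. The letters $F,E$ denote the base of the cluster in question.

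**(G1)** Degree $D$, on $(z_0,z_1)$. For each monomial $h$ of degree at most 4 that is free of $z_0,z_1$ and is not a mark, take the cluster
$$\{Fhz_0^iz_1^{i'}: i+i'=4-\deg h\}.$$

**(G2)** Degree $D$, on $(z_0,z_1)$. For $\gamma\in\Gamma_0$, take two separate clusters $\{Fu_\gamma Q_\gamma\}$ and $\{Fu'_\gamma Q_\gamma\}$.

**(G3)** Degree $a$. For $\gamma\in\Gamma$, take the cluster $\{f_\gamma=F_\gamma Q_\gamma\}$. For a link of a pair in copy $\epsilon$ it lies on $(y_{1-\epsilon},y'_{1-\epsilon})$. For $Q_i^{12},Q_i^{23},Q_i^{13}$ it lies on $(y_0,y_0')$, $(y_1,y_1')$, $(z_0,z_1)$ respectively.

**(G4)** Degree $a$. For $\gamma\in\Gamma$, take the cluster $\{E_\gamma m_\gamma,E_\gamma m'_\gamma\}$. It lies on $(e_{1-\epsilon},e'_{1-\epsilon})$ for a link of a pair in copy $\epsilon$, and on $(e_0,e'_0)$ otherwise.

**(G5)** Degree $D+1$. List the monomials of degree at most 5 free of $z_0,z_1,s_0,s_1$ as $h_1,h_2,\dots$. The $i$-th *left* and *right* clusters consist of all monomials of degree $D+1$ of the respective forms
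$$z_0s_0^{20i}h_i\,\eta\,\omega\qquad\text{and}\qquad z_1^Hs_1^{20i}h_i\,\eta\,\omega .$$
Here $\eta$ is a monomial of degree at most 5 in $s_0,s_1$, and $\omega$ is a monomial in $z_0,z_1$.

**(G6)** For each line $P$, take the set $P^a$ of all monomials of degree $a$ in the variables of $P$. These belong to no cluster.

Let $I(\lambda)$ be the homogeneous ideal generated by (G1)–(G6). It has finite colength by (G6).

The number of clusters does not depend on $D$, so both exponents of each base are within $C$ of $H$. A *term* of a cluster is a monomial appearing in one of its generators. The definitions give:

**(S1)** A cluster involves at most 5 ordinary variables. Each of its terms has degree at most 5 in them, and involves at most 9 variables altogether.

**(S2)** Terms of different clusters differ by at least 15 in the exponent of some special variable.

### 2.4. Membership in the ideal

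In this subsection and in §3, fix $\lambda\in(k^*)^\Gamma$ and put $I=I(\lambda)$.

**Lemma 1.** *Let $\Phi$ be the product of the bases of some clusters on distinct edges. Suppose $\mu_x\le\Phi_x+8$ for all $x$. Then every generator with a term dividing $\mu$ belongs to one of these clusters.*

*Proof.* Terms from (G5) or from other edges have too large an exponent outside the given edges. Also $\mu(P)\le H+C<a$ for every line $P$, which excludes (G6). On a given edge $(x,x')$, a later base has $x$-exponent larger by at least 20. An earlier base has $x'$-exponent larger by at least 16, since the degrees of the bases differ by at most 4. ∎

Let $\deg\mu\le a$. By (S1), the part of any term in the special variables has degree at least $a-7$. By (S2), at most one cluster has a term whose special part divides $\mu$. If it exists, call it *the cluster of $\mu$*.

Consequently, the monomials of degree at most $a$ not divisible by a monomial generator split into *classes* of two kinds:

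* singletons $\{\mu\}$, where no term of any generator divides $\mu$;
* pairs $\{hGm_\gamma,\ hGm'_\gamma\}$, where $GQ_\gamma$ is a binomial generator and $h$ is a monomial of degree at most 2.

The pairs are disjoint because $m_\gamma,m'_\gamma$ are coprime cubics. Their members satisfy $\mu(P)\le H+C$ for every line $P$.

For a class $\mathcal C$, define a functional $\ell_{\mathcal C}$ on $S$ that vanishes on the monomials outside $\mathcal C$. It takes the value $1$ on a singleton, and the values $\lambda_\gamma,1$ on a pair. A polynomial $h$ of degree at most $a$ lies in $I$ if and only if all $\ell_{\mathcal C}(h)$ vanish. We say that $\mathcal C$ *occurs* in $h$ if $\ell_{\mathcal C}(h)\ne0$.

**Lemma 2.** *Given a class $\mathcal C$ and a line $P$, there are at least three "good" variables in $P$ with the following property. Let $u=p^ip'^{\,i'}$ with $p\ne p'$ good and $i,i'\le a/2$. Suppose $(u\mu)(P)<a$ for all $\mu\in\mathcal C$. Then the functional $\ell_{u\mathcal C}$ supported on $u\mathcal C$, defined by $\ell_{u\mathcal C}(uh)=\ell_{\mathcal C}(h)$, vanishes on $I$.*

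*Proof.* Fix $\mu\in\mathcal C$. Discard from $P$ its special variable, if any, and the at most five ordinary variables of the cluster of $\mu$. Also discard the points lying on a line $P'\ne P$ with $\mu(P')\ge a/2-3$. Such lines through different points of $P$ are disjoint, so this removes at most two more points. Call the remaining variables good.

No member of $u\mathcal C$ is divisible by a generator (G6). If a term of a cluster divides a member $u\mu'$ of $u\mathcal C$, then that cluster is the cluster of $\mu$. The term is therefore coprime to $u$, and so divides $\mu'$. Hence every monomial multiple of a generator that has a term in $u\mathcal C$ lies in $uI$, and $\ell_{u\mathcal C}$ kills it. ∎

## 3. Rigidity

A *syzygy* will mean a homogeneous identity $\sum h_ff=0$ among the generators that holds with the $\lambda_\gamma$ as indeterminates.

Let $\varphi$ assign to each generator $f$ a polynomial $\varphi(f)$ of degree at most $\deg f$, taken modulo $I$. Call $\varphi$ *admissible* if $\sum h_f\varphi(f)\in I$ for every syzygy. Differentiating syzygies shows that each $\partial/\partial\lambda_\gamma$ is admissible. So is each *affine derivation*, meaning a derivation of $S$ that sends the variables to polynomials of degree at most 1.

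**Proposition 3.** *Every admissible $\varphi$ is the sum of an affine derivation and a linear combination of the $\partial/\partial\lambda_\gamma$.*

*Proof.* Fix a term order. Represent each $\varphi(f)$ using only the smallest member of each class.

**Step 1. For $M\in P^a$, every monomial $\mu$ of $\varphi(M)$ has $\mu(P)=a-1$.**

Suppose there are such pairs $(M,\mu)$ with $\mu(P)\le a-2$. Among them, maximize the Laurent monomial $\chi=\mu/M$ in the term order. Choose $q\in P$ with $\chi_q<0$. Among the pairs giving this $\chi$, minimize $M_q$. Note that $M_q>0$.

Let $\mathcal C$ be the class of $\mu$. Choose a good $p\ne q$ and put $M'=Mp/q$. Then $p\varphi(M)\equiv q\varphi(M')$ modulo $I$. By Lemma 2, $\varphi(M')$ has a monomial $\mu'$ with $q\mu'=p\mu''$ for some $\mu''\in\mathcal C$.

Now $\mu'(P)=\mu''(P)\le a-2$ and $\mu'/M'=\mu''/M\ge\chi$. So $\mu'/M'=\chi$. This contradicts the choice of $M$, because $M'_q<M_q$.

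We may therefore write
$$\varphi(M)=\sum_v v\,\psi_v(M),\qquad \psi_v(M)\in k[P]_{a-1},$$
where $v$ runs over $1$ and the variables outside $P$.

**Step 2. On $P^a$, $\varphi$ agrees with a derivation $\delta_P=\sum_{p\in P}\sum_v\delta_{P,p,v}\,v\,\partial/\partial p$, with $\delta_{P,p,v}\in k$.**

Fix $v$ and write $\psi=\psi_v$. Let $q\in P$ be the point collinear with $v$. If there is none, omit all expressions involving $q$ below.

For $p,p'\in P$, consider the generator $f=F(pg^2-\lambda_\gamma p'g'^2)$ of type (G3). Define a linear map $\Pi:S\to k[P]_a$ by
$$\Pi(Fg^2v\nu)=\lambda_\gamma p'\nu,\qquad \Pi(Fg'^2v\nu)=p\nu$$
for monomials $\nu\in k[P]_{a-1}$, and by zero on all other monomials.

No cluster other than $\{f\}$ has a term dividing $Fg^2v\nu$ or $Fg'^2v\nu$. For clusters on the edge of $F$, this follows as in Lemma 1. A term of any remaining cluster has two special variables off that edge with exponents at least 20, whereas $P$ contains at most one special variable.

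A generator (G6) divides one of these monomials only if $\nu=q^{a-1}$. Moreover, $\Pi$ kills all multiples of $f$; here we use that neither $g^2$ nor $g'^2$ divides $v$. Hence $\Pi(I)\subseteq\langle pq^{a-1},p'q^{a-1}\rangle_k$.

For a monomial $\rho\in k[P]_{a-1}$, admissibility gives
$$\rho\varphi(f)\equiv Fg^2\varphi(p\rho)-\lambda_\gamma Fg'^2\varphi(p'\rho)\pmod I .$$
Applying $\Pi$ gives
$$p'\psi(p\rho)-p\psi(p'\rho)\equiv(b_{pp'}\,p'-b_{p'p}\,p)\rho \pmod{\langle pq^{a-1},p'q^{a-1}\rangle_k},\tag{1}$$
with scalars $b_{pp'},b_{p'p}$ independent of $\rho$.

Fix a Laurent monomial $\chi$ of degree $-1$ in the variables of $P$. Let $c(M)$ be the coefficient of $M\chi$ in $\psi(M)$; it is zero if $M\chi$ has a negative exponent. Call $M$ *exceptional* if $M\chi=q^{a-1}$. There is at most one such $M$. If neither $p\rho$ nor $p'\rho$ is exceptional, (1) gives
$$c(p\rho)-c(p'\rho)=\begin{cases}b_{pp'}&\chi=1/p,\\-b_{p'p}&\chi=1/p',\\0&\text{otherwise.}\end{cases}$$

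Consider the graph on the monomials of a fixed positive degree in at least three variables, with $p\rho$ adjacent to $p'\rho$. It remains connected when one vertex $M$ is deleted. Indeed, neighbours $Mx/y$ and $Mx'/y'$ are joined through $Mx''/y$ and $Mx''/y'$, for any $x''\notin\{y,y'\}$.

If $\chi$ is not the inverse of a variable, $c$ is therefore constant on the nonexceptional monomials. It vanishes on those omitting a variable whose exponent in $\chi$ is negative, so the constant is zero.

If $\chi=1/p$, then on nonexceptional monomials $c(M)$ depends only on $M_p$. It vanishes for $M_p=0$. For a fixed $p'$, it increases by $b_{pp'}$ when $M_p$ increases by one. So $c(M)=b_{pp'}M_p$.

Exceptional coefficients do not matter, because $vq^{a-1}\in I$. This proves Step 2.

**Step 3. An order estimate.** Write a cluster generator as $f=G$ or $f=GQ_\gamma$, with $G$ a monomial. *If an admissible $\varphi$ vanishes on $P^a$, then each class occurring in $\varphi(f)$ has a member $\mu$ with $\mu(P)\ge G(P)$.*

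If not, take $u$ as in Lemma 2, of degree $a-G(P)$. Since $uG$ is divisible by an element of $P^a$, we have $u\varphi(f)\in I$. This contradicts Lemma 2.

**Step 4. The $\delta_P$ come from one derivation.**

Fix a variable $p$, and let $v$ be $1$ or a variable different from $p$. Choose a link of a pair containing $p$. Its cluster (G4) contains a monomial $w=p\,w'$, where $w'$ involves only variables of the other copy. By Lemma 1, $\{vw'\}$ is a singleton class.

Let $P$ contain $p$ but not $v$. Step 3, applied to $\varphi-\delta_P$, shows that the coefficient of $vw'$ in $\varphi(w)$ is $\delta_{P,p,v}$. So this scalar does not depend on $P$; call it $\delta_{p,v}$.

Define $\delta(p)=\sum_{v\ne p}\delta_{p,v}v$. Then $\delta-\delta_P$ maps $P$ into its linear span, so it maps $P^a$ into $I$. After subtracting $\delta$, we may assume that $\varphi$ vanishes on (G6).

**Step 5. Now $\varphi$ kills all monomial generators, and $\varphi(GQ_\gamma)\in G\cdot S_{\le3}$.**

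Let $\mathcal C$ occur in $\varphi(f)$, and let $\hat\mu$ be the least common multiple of its members. By Step 3, $\hat\mu(P)\ge G(P)$ for all lines $P$.

Suppose that $\Delta=\max_x(G_x-\hat\mu_x)$ is positive and attained at $x$. On each of the 11 lines through $x$, the positive entries of the exponent vector of $\hat\mu/G$ sum to at least $\Delta$. If $G$ involves $j$ variables, then all the positive entries together sum to at most $j\Delta+\deg\hat\mu-\deg G$. Hence
$$(11-j)\Delta\le\deg\hat\mu-\deg G.\tag{2}$$

Suppose $f=G$ is a monomial, so $j\le9$.

* If $\mathcal C$ is a singleton, the right side of (2) is at most 0. Then $f$ divides $\hat\mu$, which is impossible.
* If $\mathcal C$ is a pair, the right side is at most 3. Then all exponents of $\hat\mu/f$ lie in $[-1,12]$. Also $\hat\mu$ is a term of a binomial generator times a monomial of degree at most 5. This contradicts (S2).

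So $\varphi(f)=0$.

Suppose $f=GQ_\gamma$. Then $j\le4$ and the right side of (2) is at most 6, so $G$ divides $\hat\mu$. If $\mathcal C$ is a pair, (S2) shows that it consists of the two terms of $f$. In either case $G$ divides the members of $\mathcal C$.

**Step 6. The parameters.**

Write $\varphi(f_\gamma)=F_\gamma R$ with $\deg R\le3$. The syzygy between $f_\gamma$ and its cluster (G4) gives $E_\gamma F_\gamma R\in I$. Since $E_\gamma F_\gamma$ is coprime to $m_\gamma m'_\gamma$, Lemma 1 gives $R\in\langle m_\gamma,m'_\gamma\rangle_k$. After subtracting a combination of the $\partial/\partial\lambda_\gamma$, we may assume that all $\varphi(f_\gamma)$ vanish. The conclusion of Step 5 still holds.

Finally, let $f=GQ_\gamma$ be of type (G2), with $\varphi(f)=GR$. The syzygy $F_\gamma f=Gf_\gamma$ gives $F_\gamma GR\in I$. Let $\mathcal U$ be the set of monomials, with nonnegative exponents, of the form
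$$F_\gamma G\mu\,(m_\gamma/m'_\gamma)^j\qquad(\deg\mu\le3,\ j\in\mathbb Z).$$
Here $|j|\le2$ for a link, and $|j|\le1$ otherwise. So Lemma 1 applies to every member of $\mathcal U$, with the clusters of $f$ and $f_\gamma$.

If one term of a monomial multiple of $f$ or $f_\gamma$ lies in $\mathcal U$, so does the other. Thus projection onto the span of $\mathcal U$ maps $I$ into $(Q_\gamma)$. It follows that $Q_\gamma$ divides $F_\gamma GR$, and hence divides $R$. So $\varphi(f)\in I$. ∎

## 4. The order ideal

The equations
$$\alpha_i\beta_j=\kappa_{i+j}\qquad(i,j\in\mathbb Z/N)\tag{3}$$
imply that $\zeta(\lambda)=\alpha_{i+1}/\alpha_i$ is independent of $i$, so it is an $N$-th root of unity. Let $\Theta\subset\mathbb G_m^\Gamma$ be the closed set where (3) holds and $\zeta(\lambda)$ is primitive. Rescaling the variables acts on the parameters, preserving $\Theta$ and $\zeta$.

Choose $\lambda^0\in\Theta(k)$ for which $I(\lambda^0)$ has maximal colength $d$. Let $Z\subseteq\Theta$ be the locus where $I(\lambda)$ has the same Hilbert function as $I(\lambda^0)$. Each $\dim(S/I(\lambda))_i$ is upper semicontinuous. Hence $Z$ is closed, and the colength is at most $d$ at every point of $\Theta$ over any extension field.

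**Lemma 4.** *Put $I=I(\lambda^0)$. For a general basis $X_1,\dots,X_n$ of $S_1$:*

1. *the map $I_D\to(S/(X_2,\dots,X_n)^5)_D$ is bijective;*
2. *the map $I_{D+1}\to(S/(X_3,\dots,X_n)^6)_{D+1}$ is surjective.*

*Proof.* Both conditions are open, so we may check them in different bases.

(1) Use the projective point where $z_0=z_1=1$ and all other variables vanish. Set $z_1=1$ and $U=z_0-1$. The target becomes
$$\bigoplus_h h\cdot k[U]/(U^{5-\deg h}),$$
summed over the monomials $h$ of degree at most 4 free of $z_0,z_1$. The bases become units.

Each cluster (G1) maps to a basis of its summand. A companion either has degree 5 or indexes one of these summands. Modulo these summands, the generators (G2) therefore map to nonzero multiples of the marks, one for each mark.

(2) Use the ideal $\mathfrak l$ generated by $s_0-z_0$, $s_1-z_1$ and all variables other than $z_0,z_1,s_0,s_1$. Then $S/\mathfrak l^6=\bigoplus_i h_iR_i$, where
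$$R_i=k[z_0,z_1,s_0,s_1]/(s_0-z_0,s_1-z_1)^{6-\deg h_i}.$$
The $i$-th left and right clusters span the degree $D+1$ part of $h_i\cdot(z_0s_0^{20i},\,z_1^Hs_1^{20i})R_i$. Filtering by powers of $(s_0-z_0,s_1-z_1)$ shows that $R_i/(z_0s_0^{20i},z_1^Hs_1^{20i})$ vanishes in degrees above $H+40i+5$. This suffices for large $D$. ∎

Order the monomials in $X$ first by degree, then by degree in $X_1,X_2$, then lexicographically. For general $X$, the initial ideal $\operatorname{in}(I)$ is Borel-fixed, by the theorem of Galligo and Bayer–Stillman [E, Theorems 15.18 and 15.20]. By Lemma 4(2), it contains every monomial of degree $D+1$ whose degree in $X_3,\dots,X_n$ is at most 5. Hence
$$M_{\mathcal O}:=X_1^{D-4}S_4\ \oplus\ \operatorname{in}(I)_{\ge D+1}$$
is a Borel-fixed ideal. **Let $\mathcal O$ be the set of monomials in $X$ outside this ideal.** By Lemma 4(1) and Macaulay's basis theorem, $\mathcal O$ is a basis of $S/I$.

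From now on we write $S=k[X]$ and $\mathbb B=\mathbb B_{\mathcal O}$. If $x$ is a basis of linear forms indexed as in §2.1, then $I(\lambda;x)$ denotes our ideal written in that basis.

**Lemma 5.** *Let $J\in\mathbb B(k)$ be homogeneous.*

1. *In any basis of linear forms, every quartic monomial divides some monomial appearing in an element of $J_D$.*
2. *No linear form divides every element of $J_{D+1}$.*

*Proof.* (1) Send $f\in S_D$ to the quartic part of $f(X_1+1,X_2,\dots,X_n)$. This map kills the monomials of $\mathcal O$ of degree $D$. For a quartic monomial $\mu$ with $X_1$-exponent $i$, it sends $X_1^{D-4}\mu$ to $\binom{D-4+i}{i}\mu$. This coefficient is nonzero by our choice of $D$. So $J_D$ maps onto $S_4$. In any basis, each monomial of a translate of $f$ divides a monomial of $f$.

(2) The set $\mathcal O$ contains no monomial of $k[X_1,X_2]_{D+1}$. So setting $X_3=\dots=X_n=0$ maps $J_{D+1}$ onto that space. ∎

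## 5. Limits inside the chart

Put $\mathfrak o=k[[t]]$ and $L=k((t))$.

**Proposition 6.** *Let $J\in\mathbb B(\mathfrak o)$ be homogeneous, with generic fibre $I(\lambda;x)$, where $\lambda\in Z(L)$ and $x$ is a basis of linear forms over $L$. Then its special fibre $\bar J$ equals $I(\bar\lambda;\bar x)$ for some basis $\bar x$ and some $\bar\lambda\in Z(k)$ with $\zeta(\bar\lambda)=\zeta(\lambda)$.*

*Proof.* For $f\in L[X]$, let $v(f)$ be the least $t$-adic valuation of its coefficients. By Gauss's lemma, $v$ is additive on products. Define $v_x$ in the same way using the basis $x$. Rescale the members of $x$ so that each has $v=0$.

Choose an $\mathfrak o$-basis $Y_1,\dots,Y_n$ of $\mathfrak o[X]_1$ such that the lattice spanned by $x$ is $\bigoplus\mathfrak o\,t^{w_i}Y_i$, with $0\le w_1\le\dots\le w_n=:w$. For a form $h$,
$$v_x(h)\le v(h)\le v_x(h)+w\deg h.$$

Write $z_1=cz_0+t^u\xi$, where $c\in\mathfrak o$, $u\ge0$, and $z_0,\xi$ are part of an $\mathfrak o$-basis of $\mathfrak o[X]_1$. Replace $\xi$ by $z_1$ in that basis, and let $v'$ be the corresponding valuation. Then
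$$v'(h)\le v(h)\le v'(h)+u\deg h.$$
We prove two inequalities between $w$ and $u$.

*Degree $D$ gives $w\le C_1u$.* By Lemma 5(1), some $f\in J_D$ has a unit coefficient at a $Y$-monomial divisible by $Y_n^4$. In the expansion of any $x$-monomial, that coefficient is divisible by $t^{4w}$. Thus $v(f)=0$ and $v_x(f)\le-4w$.

Write $f=\sum F_jh_j$ according to the clusters (G1) and (G2), with bases $F_j$. Divide by the greatest common divisor of the $F_j$. The quotient has $v=0$ and degree at most $C$, so it has $v'\ge-Cu$. In the basis defining $v'$, its summands occupy disjoint ranges of $z_0$-degree, because $\deg h_j\le5$. Therefore
$$v(h_j)\ge v'(h_j)\ge-Cu.$$

Each $h_j$ is an $x$-monomial times either a cubic or a form of degree at most 4 in $z_0,z_1$. On forms in $z_0,z_1$ we have $v_x=v'$. In both cases,
$$v_x(h_j)\ge v(h_j)-3w-4u.$$
Hence $-4w\ge v_x(f)\ge-3w-(C+4)u$, as claimed.

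*Degree $D+1$ gives $Hu\le C_2w$.* Let $f\in J_{D+1}$. Write $f=f_0+f_1$, where $f_1$ lies in the span of the right clusters, and $f_0$ in the span of the left clusters and the multiples of (G1) and (G2).

Then $z_0$ divides $f_0$, and $z_1^H$ divides $f_1$. In the basis $x$, the $s_1$-degrees in $f_0$ are at most 6. Those in $f_1$ lie between 20 and a constant $C_2$.

Let $\partial^{(i)}$ be the $i$-th Hasse derivative with respect to $s_1$ in the basis $x$. It lowers $v$ by at most $iw$. The operator $s_1^i\partial^{(i)}$ multiplies the part of $s_1$-degree $j$ by $\binom ji$. This matrix is unitriangular, so $f_1$ is an integer combination of the $s_1^i\partial^{(i)}f$ with $i\le C_2$. Therefore
$$v(f_1/z_1^H)=v(f_1)\ge-C_2w.$$

Modulo $z_0$ we have $f\equiv t^{Hu}\xi^H\cdot f_1/z_1^H$. If $Hu>C_2w$, then the reduction of $z_0$ divides every element of $\bar J_{D+1}$. This contradicts Lemma 5(2).

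*Conclusion.* The constants $C_1,C_2$ depend neither on $D$ nor on the family, so we may assume $H>C_1C_2$. The two inequalities then force $w=0$. Thus $x$ reduces to a basis $\bar x$.

The generators of degree $D$ have disjoint supports. After scaling each to have $v=0$, their reductions span $\bar J_D$. Suppose $\lambda_\gamma$ is not a unit for some $\gamma\in\Gamma_0$. Then one of its two generators (G2) loses the term carrying its mark. The marks are distinct and divide no companion, so this mark divides no monomial appearing in $\bar J_D$. This contradicts Lemma 5(1).

So the link parameters, $\alpha_0$ and $\beta_0$ are units. By (3), all the parameters are units. Since $Z$ is closed, $\lambda$ reduces to a point $\bar\lambda\in Z(k)$, and the root of unity $\zeta$ is unchanged. Finally, $\bar J\supseteq I(\bar\lambda;\bar x)$, and both ideals have colength $d$. ∎

## 6. Deformations

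Say that a point $J$ of $\mathbb B$ has *type* $\zeta$ if, over some field extension:

* $J$ is supported at a single point; and
* its ideal of lowest-degree forms at that point is $I(\lambda;x)$, for some basis $x$ and some $\lambda\in Z$ with $\zeta(\lambda)=\zeta$.

**Proposition 7.** *If $J\in\mathbb B(\mathfrak o)$ has special fibre $I(\bar\lambda;\bar x)$ with $\bar\lambda\in Z(k)$, then its generic fibre has type $\zeta(\bar\lambda)$.*

*Proof.* Let $A=\mathfrak o[X]/J$, a finite free $\mathfrak o$-module. Choose a basis of $A/tA$ consisting of monomials in $\bar x$. For any affine coordinates $x$ over $\mathfrak o$ lifting $\bar x$, the same monomials in $x$ form a basis of $A$. Let $A_{\ge e}$ be the span of those of degree at least $e$, and put $\mathfrak m=(x)A$.

We construct successive lifts $x$ of $\bar x$ and $\lambda$ of $\bar\lambda$ such that
$$f(x,\lambda)\in t\,\mathfrak m^{\deg f+1}+t^jA\quad\text{for every generator }f.\tag{$4_j$}$$
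Any lifts work for $j=1$.

Assume $(4_j)$. Then $f(x,\bar\lambda)\in t\mathfrak m^{\deg f}+t^jA$. Reducing monomials by the homogeneous relations of $A/tA$ gives $\mathfrak m^e\subseteq A_{\ge e}+t\mathfrak m^e+t^jA$. By iteration,
$$\mathfrak m^e\subseteq A_{\ge e}+t^jA.\tag{5}$$

Write
$$f(x,\lambda)\equiv t^j\varphi(f)\pmod{t\mathfrak m^{\deg f+1}+t^{j+1}A},$$
where $\varphi(f)$ is a polynomial in $x$ over $k$ of degree at most $\deg f$. For a syzygy $\sum h_ff=0$ of degree $e$, (5) gives
$$t^j\sum h_f\varphi(f)\in t\mathfrak m^{e+1}+t^{j+1}A\subseteq A_{\ge e+1}+t^{j+1}A .$$
The module $A/A_{\ge e+1}$ is free, so we may cancel $t^j$ there. The polynomial $\sum h_f\varphi(f)$ has degree at most $e$, so it vanishes in the graded ring $A/tA$. Thus $\varphi$ is admissible.

By Proposition 3, $\varphi=\delta+\sum\eta_\gamma\,\partial/\partial\lambda_\gamma$. Replacing $x$ by $x-t^j\delta(x)$ and $\lambda$ by $\lambda-t^j\eta$ gives $(4_{j+1})$.

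These lifts converge. Submodules of $A$ are $t$-adically closed, so in the limit $f(x,\lambda)\in\mathfrak m^{\deg f+1}$ for all $f$, and $\mathfrak m^e=A_{\ge e}$ for all $e$. In particular, $\mathfrak m$ is nilpotent. The ring $\operatorname{gr}_{\mathfrak m}A$ is $\mathfrak o$-free, reduces to $A/tA$, and is a quotient of $\mathfrak o[x]/I(\lambda)$.

It remains to check that $\lambda\in Z$. Let $\Phi$ be the product of the bases of the three clusters (G3) belonging to $Q^{12}_i$, $Q^{23}_j$ and $Q^{13}_{i+j}$. Then
$$(\alpha_i\beta_j-\kappa_{i+j})\,\Phi o_3^3=\Phi\,(Q^{13}_{i+j}-Q^{12}_i-\alpha_iQ^{23}_j)\in I(\lambda).$$
Consider the functional with values $\bar\alpha_i\bar\beta_j,\ \bar\beta_j,\ 1$ on $\Phi o_1^3,\ \Phi o_2^3,\ \Phi o_3^3$, and zero on all other monomials. By Lemma 1 it kills $I(\bar\lambda)$. So $\Phi o_3^3$ is nonzero in the free module $\operatorname{gr}_{\mathfrak m}A$, and $\lambda$ satisfies (3).

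Roots of unity in $\mathfrak o$ are constant, so $\zeta(\lambda)=\zeta(\bar\lambda)$ and $\lambda\in\Theta(L)$. By the maximality of $d$, the surjection
$$L[x]/I(\lambda)\longrightarrow\operatorname{gr}_{\mathfrak m}A\otimes_{\mathfrak o} L$$
is an isomorphism. Its Hilbert function is that of $A/tA$, so $\lambda\in Z(L)$. ∎

## 7. Proof of the theorem

Let $W_\zeta\subseteq\mathbb B$ be the set of points of type $\zeta$.

**$W_\zeta$ is constructible.** Consider triples consisting of $J\in\mathbb B$, affine coordinates $x$, and $\lambda\in Z$ with $\zeta(\lambda)=\zeta$. Impose the conditions
$$(x)^d\subseteq J,\qquad f(x,\lambda)\in J+(x)^{\deg f+1}\ \text{ for all generators }f.$$
These are finitely many rank conditions. Since $J$ and $I(\lambda)$ both have colength $d$, the image of this locus in $\mathbb B$ is $W_\zeta$. Chevalley's theorem applies.

**$W_\zeta$ is closed.** By constructibility, it suffices to treat $J\in\mathbb B(\mathfrak o)$ whose generic fibre has type $\zeta$. After a finite extension of $L$, we may assume that the witnessing data are defined over $L$.

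The coordinates of the support point are eigenvalues of matrices over $\mathfrak o$, so they lie in $\mathfrak o$. Translations preserve the span of $\mathcal O$, and hence preserve $\mathbb B$. We may therefore assume that the support point is $0$.

Put $A=\mathfrak o[X]/J$. Over $L$, the dimension of $(X)^eA$ is the number of monomials of $\mathcal O$ of degree at least $e$, because $\lambda\in Z$. These monomials therefore span it over $L$. They also span it over $\mathfrak o$, since $\mathcal O$ is an $\mathfrak o$-basis of $A$.

Thus $\operatorname{gr}_{(X)}A$ is free with basis $\mathcal O$, and its formation commutes with passage to the fibres. By Proposition 6, the special fibre of $J$ has type $\zeta$.

Apply the same argument to a constant family. It shows that if $J\in W_\zeta(k)$ is supported at $0$, then its ideal of lowest-degree forms lies in $\mathbb B$. That ideal is a limit of $J$ under scaling of $X$.

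**$W_\zeta$ is open.** Let $Y$ be an irreducible component of $\mathbb B$ meeting $W_\zeta$. It is stable under the connected group of translations and scalings. By the preceding paragraph, it contains a homogeneous point $I(\bar\lambda;\bar x)$ of $W_\zeta$.

If $Y\not\subseteq W_\zeta$, there is a curve in $Y$ through this point whose generic point lies outside $W_\zeta$. Completing its normalization contradicts Proposition 7. So $W_\zeta$ contains every irreducible component that it meets, and it is open.

**Different types are disjoint.** Suppose $I(\lambda;x)=I(\lambda';x')=I$. The greatest common divisor of $I_D$ is $z_0^iz_1^j$ with $i>j>0$. So $I$ determines $z_0$ and $z_1$ up to scalars.

For any other variable $h$, let $F$ be the base of its cluster (G1). By (S2), the elements of $I_D$ divisible by $F$ form the space $Fh\cdot k[z_0,z_1]_3$. This determines $h$ up to a scalar.

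Thus $x'$ is a rescaling of $x$, and we may assume $x'=x$ without changing $\zeta(\lambda')$. Since $F_\gamma m'_\gamma\notin I$ for all $\gamma$, we get $\lambda=\lambda'$.

**Counting.** By §4, $W_{\zeta(\lambda^0)}$ contains a homogeneous ideal. The scheme $\mathbb B$ is defined over the prime field, and $Z$ is stable under the automorphisms of $k$. Hence $W_\zeta$ contains a homogeneous ideal for every conjugate $\zeta$ of $\zeta(\lambda^0)$. There are at least $r$ such conjugates.

None of these open sets contains a radical ideal, because $d>1$. The origin, however, is a limit of radical ideals by the usual distraction [H]: for distinct scalars $c_0,c_1,\dots$, take the points
$$t\,(c_{i_1},\dots,c_{i_n}),\qquad X_1^{i_1}\cdots X_n^{i_n}\in\mathcal O,$$
and let $t\to0$. So the origin lies in no $W_\zeta$.

This proves the theorem over $k$ for $n=2662$, and base change gives it over $\overline K$. A connected $K$-scheme of finite type with a $K$-point is geometrically connected. The origin is a $K$-point, so $\mathbb B_{\mathcal O}$ is already disconnected over $K$.

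For $n>2662$, keep the same $\mathcal O$. Each new variable may be sent to an arbitrary element of the quotient algebra, so $\mathbb B_{\mathcal O}$ is multiplied by an affine space. Placing the new variables first keeps $M_{\mathcal O}$ Borel-fixed. ∎
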